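\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbT}{{\mathbb T}}
\newcommand{\bbD}{{\mathbb D}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\PT}{\mathcal{PT}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
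\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Stably real spectrum and reducing subspaces]
{Stably real spectrum and reducing subspaces\\ of a $J$-self-adjoint operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L=A+V$ be $J$-self-adjoint, where $A$ is self-adjoint and commutes with the involution $J$, and $V$ is dominated by a non-negative, possibly unbounded weight that commutes with $J$. We prove that if the spectrum of $L$ remains real under all small $J$-self-adjoint perturbations dominated by the same weight, then $L$ is similar to a self-adjoint operator. No spectral gap, compactness, or smallness of $V$ is assumed. The operator $L$ then has maximal uniformly definite reducing subspaces obeying the sharp bound $\tan\Theta\le v/(v+r)$, where $v$ is the size of the off-diagonal part of $V$ and $r$ is the distance to the loss of reality. We deduce an extension of Krein's strong stability theorem to all $J$-unitary $C_0$-groups, and a necessary and sufficient condition, in terms of spectral shift functions, for a whole ball of perturbations of $A$ to consist of operators similar to self-adjoint ones. As an application, a Schr\"odinger operator on the line with any even potential bounded from below stays similar to a self-adjoint operator under weak, compactly supported $\PT$-symmetric perturbations.
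\end{abstract}

\maketitle

\section{Introduction}\label{SIntro}

Let $J\ne\pm I$ be a self-adjoint involution on a Hilbert space $\fH$, and let $\fH=\fH_0\oplus\fH_1$ be the decomposition into its eigenspaces for the eigenvalues $+1$ and $-1$. With the form $[x,y]=(Jx,y)$ the space $\fH$ is a Krein space. Its self-adjoint operators are the $J$-self-adjoint operators, defined by $(JL)^*=JL$. We study those of the form $L=A+V$, where $A=\diag(A_0,A_1)$ is self-adjoint and $V$ is a $J$-self-adjoint perturbation.

The operator $L$ is called \emph{fundamentally reducible} if $\fH$ is the $J$-orthogonal direct sum of a uniformly positive subspace $\fH_0'$ and a uniformly negative subspace $\fH_1'$ which reduce $L$. Such subspaces are the graphs $\cG(K)$ and $\cG(K^*)$ of an operator $K\in\cB(\fH_0,\fH_1)$ with $\|K\|<1$ and of its adjoint. The operator angles $\Theta_j$ between $\fH_j$ and $\fH_j'$ satisfy
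\[
\|\tan\Theta_0\|=\|\tan\Theta_1\|=\|K\|
\]
(see \cite[Section 2]{AMT}). Fundamental reducibility is equivalent to similarity to a self-adjoint operator (see \cite{McE} and Lemma \ref{LQ} below). In $\PT$-symmetric quantum mechanics, where $J$ is the parity, it means that the dynamics is unitary in an equivalent inner product. Reality of the spectrum is necessary for this but far from sufficient; see, e.g., \cite{KSTV}.

The general similarity criteria \cite{Mal,Nab,vC} ask for uniform integral estimates of the resolvent of $L$. More accessible conditions are known in three rather different situations. The first is that of definitizable operators, where one has to decide whether the critical points are regular; see \cite{Lan} and, for later work, \cite{BPT,CD}. The second is Kato's theory of smooth perturbations \cite{Kato}, which requires the part of $A$ affected by the perturbation to be absolutely continuous. In the third, the sets $\sigma_j=\spec(A_j)$ are separated. Albeverio, Motovilov, and Tretter, building on \cite{AMS} and \cite{Ves}, obtained the following result for this case.

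\begin{theorem}[\cite{AMT}, Theorems 6.1 and 6.4]\label{TAMT}
Let $V$ be bounded and anticommute with $J$, and let $d=\dist(\sigma_0,\sigma_1)>0$. Suppose that $\|V\|<d/\pi$, or that $\|V\|<d/2$ and the reciprocal lengths of the gaps between $\sigma_0$ and $\sigma_1$ are summable. Then $L$ is fundamentally reducible and
\[
\|\tan\Theta_j\|\le\frac\pi2\tan\Bigl(\frac12\arcsin\frac{2\|V\|}{d}\Bigr).
\]
\end{theorem}

The same paper contains sharp a posteriori bounds on $\Theta_j$. These presuppose that the subspaces $\fH_j'$ exist and that two of the relevant spectral sets are a positive distance apart.

Our purpose is to show that a single quantity governs both the existence and the position of $\fH_0'$ and $\fH_1'$, whatever the spectra $\sigma_0$ and $\sigma_1$ are. This quantity is the distance from $L$ to the operators with non-real spectrum. We measure it relative to a weight $G^*G$. Here $G$ maps into an auxiliary Hilbert space $\fE=\fE_0\oplus\fE_1$ whose involution $\diag(I,-I)$ is again denoted by $J$, and $GJ=JG$. Consider the family
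\begin{equation}\label{LH}
L_H=A+G^*JHG,\qquad H=H^*\in\cB(\fE).
\end{equation}
It consists of the operators $A+V$ such that $\pm JV\le c\,G^*G$ for some $c$. The reader may think of a bounded $G$, but we only need $G$ to be bounded on $\Dom|A|^{1/2}$. The sum \eqref{LH} is then a form sum, and it is subject to a mild admissibility condition which is void for bounded $G$ (see Assumption \ref{Hyp} and Definition \ref{DL}). Let $\cR$ be the set of admissible $H$ with $\spec(L_H)\subset\bbR$, and put
\begin{equation}\label{rv}
r(H)=\inf\{\|X\|\,:\,X=X^*,\ H+X\notin\cR\},\qquad v(H)=\tfrac12\|H-JHJ\|.
\end{equation}
We call $r(H)$ the \emph{stability radius}. The number $v(H)$ is the norm of the off-diagonal part of $H$.

Our first and principal result states that a stably real spectrum forces similarity to a self-adjoint operator.

\begin{theorem}\label{Tmain}
Let Assumption \ref{Hyp} hold, let $v=v(H)$, and suppose that $r=r(H)>0$. Then $L_H$ is fundamentally reducible, and the reducing subspaces $\fH_0'$, $\fH_1'$ can be chosen so that
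\begin{equation}\label{Btan}
\|\tan\Theta_j\|\le\frac{v}{v+r},\qquad j=0,1.
\end{equation}
Moreover, $L_H$ is transformed into a self-adjoint operator by a similarity with condition number at most $1+2v/r$. In particular,
\begin{equation}\label{Bgroup}
\|e^{itL_H}\|\le1+\frac{2v}{r},\qquad t\in\bbR.
\end{equation}
\end{theorem}

Thus, within the family \eqref{LH}, the operators with real spectrum and the operators similar to self-adjoint ones form sets with the same interior. For every value of $v/r\in(0,\infty)$ there is an example with equality in both \eqref{Btan} and \eqref{Bgroup} (Example \ref{Esharp}).

For the operators $L=A+V$ of \cite{AMT}, with $V\ne0$ bounded and anticommuting with $J$, one may always take $G=|V|^{1/2}$ and $H=\sgn(JV)$. Together with Lemma \ref{Lrad}, the theorem then gives an alternative that involves no further hypothesis: \emph{either $L$ is similar to a self-adjoint operator, or for every $\varepsilon>0$ there is a $J$-self-adjoint $V'$ of rank at most two with $\pm JV'\le\varepsilon|V|$ such that $L+V'$ has non-real spectrum.} The choice $G=I$ leads to Krein's strong stability theorem for arbitrary $J$-unitary $C_0$-groups (Theorem \ref{TKrein}).

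Our second result determines the exact range of a priori bounds. Let $r>0$ and suppose that $\pm rJ$ are admissible, so that $A^\pm=A\pm rG^*G$ are self-adjoint. For a unit vector $e\in\fE$ put
\begin{equation}\label{xi}
\xi_e(z)=\frac1\pi\arg\Bigl(1+2r\bigl((A^--z)^{-1}G^*e,G^*e\bigr)\Bigr)\in[0,1),\qquad \Im z>0.
\end{equation}
The boundary value $\xi_e(\lambda)=\xi_e(\lambda+i0)$ is Krein's spectral shift function for the rank one perturbation $2r(\cdot,G^*e)G^*e$ of $A^-$.

\begin{theorem}\label{Tssf}
Let Assumption \ref{Hyp} hold, let $r>0$, and let $\pm rJ$ be admissible. The following statements are equivalent.
\begin{enumerate}
\item[(i)] Every self-adjoint $H$ with $\|H\|<r$ belongs to $\cR$.
\item[(ii)] Every self-adjoint $H$ with $\|H\|<r$ is admissible, and $L_H$ is fundamentally reducible with $\|\tan\Theta_j\|\le\|H\|/r$.
\item[(iii)] For all unit vectors $e_0\in\fE_0$ and $e_1\in\fE_1$,
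\[
\xi_{e_0}(\lambda)+\xi_{e_1}(\lambda)\le1\quad\text{for a.e. }\lambda\in\bbR.
\]
\end{enumerate}
\end{theorem}

Condition (iii) involves self-adjoint operators only, and it ignores null sets of energies such as thresholds. Separated spectra and smooth perturbations are two special cases of it. In the former, one of the two summands vanishes at almost every $\lambda$; in the latter, both are at most $1/2$.

Our third result concerns operators for which both mechanisms are needed. Let $A=-d^2/dx^2+V_0$ on $L_2(\bbR)$, where $V_0$ is real, even, locally integrable, and bounded from below, and let $J$ be the parity. Denote by $c_\lambda$ and $s_\lambda$ the even and odd solutions of $-f''+V_0f=\lambda f$ with $c_\lambda(0)=s_\lambda'(0)=1$.

\begin{theorem}\label{TSchr}
Let $V\in L_\infty(\bbR)$ satisfy $V(-x)=\overline{V(x)}$, and suppose that
\begin{equation}\label{eta}
\eta:=\sup_{\lambda\ge\inf\spec(A)}\Bigl(\int_\bbR|V|\,c_\lambda^2\,dx\int_\bbR|V|\,s_\lambda^2\,dx\Bigr)^{1/2}<1.
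\end{equation}
Then $A+V$ is similar to a self-adjoint operator. It is fundamentally reducible with $\|\tan\Theta_j\|\le\eta$.
\end{theorem}

The number $\eta$ is finite for every compactly supported $V$. Hence $A+gV$ is similar to a self-adjoint operator for all small real $g$, whatever the spectral type of $A$. For $V_0=0$ it suffices that $\int|V|\,dx\int x^2|V|\,dx<1$. The constant $1$ in \eqref{eta} cannot be increased (Remark \ref{Reta}). Note that $d=0$ here as soon as $A$ has essential spectrum, while Kato's condition fails for $V_0=0$ and whenever $A$ has an eigenvalue. For earlier results on $\PT$-symmetric Schr\"odinger operators with discrete spectrum, see \cite{AMS,AMT,CGS,LT04,ST}.

The paper is organized as follows. Section \ref{SPre} collects auxiliary facts. In Section \ref{SRad} we turn the hypothesis $r(H)>0$ into a positivity property involving one scalar Nevanlinna function. In Section \ref{SModel}, which is the core of the proof, we use this property to construct invariant subspaces for a model operator on the unit circle. Theorem \ref{Tmain} follows in Section \ref{SProof} by approximation. Section \ref{SKrein} treats $J$-unitary groups. Theorems \ref{Tssf} and \ref{TSchr} are proved in Sections \ref{SApr} and \ref{SSchr}.

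All Hilbert spaces are complex and separable, and inner products are linear in the first argument. We write $\cB(\fH,\fH')$ for the bounded operators from $\fH$ to $\fH'$, and ``invertible'' means boundedly invertible. For a bounded $X$ we put $\Re X=(X+X^*)/2$ and $\Im X=(X-X^*)/2i$. The notation $X\gg0$ means $X\ge cI$ for some $c>0$; if $X$ is a function, $c$ does not depend on the variable. The open upper half-plane, the open unit disc, and the unit circle are $\bbC_+$, $\bbD$, and $\bbT$.

\section{Preliminaries}\label{SPre}

Let $\fH^+$ be $\Dom|A|^{1/2}$ with the graph norm, and let $\fH^+\subset\fH\subset\fH^-$ be the associated rigging. For non-real $z$ the operator $A-z$ extends to an isomorphism from $\fH^+$ onto $\fH^-$. We denote its inverse by $R(z)$.

\begin{hypothesis}\label{Hyp}
The operator $A$ is self-adjoint on $\fH$ and commutes with $J$. The operator $G\in\cB(\fH^+,\fE)$ satisfies $GJ=JG$, and it vanishes identically neither on $\fH^+\cap\fH_0$ nor on $\fH^+\cap\fH_1$.
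\end{hypothesis}

The last requirement only excludes the trivial case in which all perturbations $G^*JHG$ are diagonal. We regard $G^*$ as an element of $\cB(\fE,\fH^-)$ and set
\[
M(z)=GR(z)G^*=\diag\bigl(M_0(z),M_1(z)\bigr).
\]
Then $M(\bar z)=M(z)^*$ and $\Im(M(z)u,u)=\Im z\,\|R(z)G^*u\|^2$. Hence, for $z\in\bbC_+$, we have $\Im M(z)\ge0$, and the quadratic form of $J\Im M(z)$ takes both signs.

\begin{definition}\label{DL}
For $H=H^*\in\cB(\fE)$ let $\mathbf L_H=A+G^*JHG\in\cB(\fH^+,\fH^-)$, and let $L_H$ be the restriction of $\mathbf L_H$ to $\{x\in\fH^+:\mathbf L_Hx\in\fH\}$. We call $H$ \emph{admissible} if $\mathbf L_H-z$ is invertible for some non-real $z$.
\end{definition}

\begin{lemma}\label{LBS}
If $H$ is admissible, then $L_H$ is $J$-self-adjoint. A self-adjoint $H$ belongs to $\cR$ if and only if $I+M(z)JH$ is invertible for all $z\in\bbC_+$. In that case
\begin{equation}\label{res}
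(L_H-z)^{-1}=R(z)-R(z)G^*JH\bigl(I+M(z)JH\bigr)^{-1}GR(z),\qquad z\in\bbC_+.
\end{equation}
\end{lemma}

\begin{proof}
Recall that $I+XY$ is invertible exactly when $I+YX$ is. We have $\mathbf L_H-z=(I+G^*JHGR(z))(A-z)$. So this operator is invertible exactly when $I+M(z)JH$ is, and its inverse is then the right-hand side of \eqref{res}.

Suppose that $\mathbf L_H-z_0$ is invertible. Since $(J\mathbf L_H)^*=J\mathbf L_H$, so is $\mathbf L_H-\bar z_0$. Restricting the inverses to $\fH$, we find that $z_0,\bar z_0\notin\spec(L_H)$ and that the adjoint of $(L_H-z_0)^{-1}$ is the injective operator $J(L_H-\bar z_0)^{-1}J$. Thus $L_H$ is densely defined and $L_H^*=JL_HJ$.

Finally, $(\mathbf L_H-z)(\mathbf L_H-z_0)^{-1}=I-(z-z_0)(\mathbf L_H-z_0)^{-1}$ on $\fH^-$, and the last term factors through $\fH$. Therefore $\mathbf L_H-z$ is invertible if and only if $I-(z-z_0)(L_H-z_0)^{-1}$ is invertible on $\fH$, that is, if and only if $z\notin\spec(L_H)$.
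\end{proof}

If $G$ is bounded on $\fH$, then $\|M(iy)\|\to0$ as $y\to\infty$. So every $H$ is admissible, and $L_H$ is the usual operator sum.

We shall use the geometric mean $P\#P'=P(P^{-1}P')^{1/2}$ of bounded operators $P,P'\gg0$. It is symmetric, monotone in both arguments, and compatible with inversion and with congruences by invertible operators \cite{KA}. A bounded invertible $T$ is \emph{$J$-unitary} if $T^*JT=J$. The next two lemmas are essentially classical (cf.\ \cite{AI,DK,LT01}); we include the proofs because the constants matter.

\begin{lemma}\label{LQ}
Let $T$ be $J$-unitary and $\kappa\ge1$. The following are equivalent.
\begin{enumerate}
\item[(i)] $T\cG(K)=\cG(K)$ for some $K\in\cB(\fH_0,\fH_1)$ with $\|K\|\le(\kappa-1)/(\kappa+1)$.
\item[(ii)] $T^*QT=Q$ for some $Q$ with $\kappa^{-1}I\le Q\le\kappa I$.
\end{enumerate}
In case {\rm(i)} we also have $T\cG(K^*)=\cG(K^*)$.
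\end{lemma}

\begin{proof}
Assume (i). The $J$-orthogonal complement of $\cG(K)$ is $\cG(K^*)$, so $T$ maps it onto itself as well. Let $\mathbf K=\left(\begin{smallmatrix}0&K^*\\K&0\end{smallmatrix}\right)$. The involution $\wt J=(I+\mathbf K)J(I+\mathbf K)^{-1}$ has the eigenspaces $\cG(K)$ and $\cG(K^*)$, hence it commutes with $T$. So $Q=J\wt J=(I-\mathbf K)(I+\mathbf K)^{-1}$ satisfies (ii).

Assume (ii). The invertible operator $Z=Q^{-1}J$ commutes with $T$ and is self-adjoint for the inner product $(Q\cdot,\cdot)$. Hence $\wt J=\sgn Z$ is an involution commuting with $T$. The operator
\[
\wt Q=J\wt J=Q(Z^2)^{1/2}=Q\#(JQ^{-1}J)
\]
lies between $\kappa^{-1}I$ and $\kappa I$, and $J\wt QJ=\wt Q^{-1}$. Therefore $\mathbf K=(I-\wt Q)(I+\wt Q)^{-1}$ is self-adjoint, anticommutes with $J$, and has norm at most $(\kappa-1)/(\kappa+1)$. Since $\wt J=(I+\mathbf K)J(I+\mathbf K)^{-1}$, statement (i) holds with $K=\mathbf K|_{\fH_0}$.
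\end{proof}

\begin{lemma}\label{Lacc}
Let $\Psi\in\cB(\fH)$ and $\Re(J\Psi)\gg0$. Then there is a $K\in\cB(\fH_0,\fH_1)$ with $\|K\|\le1$ whose graph is invariant under every bounded operator commuting with $\Psi$.
\end{lemma}

\begin{proof}
For real $t$ we have $\Re\bigl(J(\Psi-it)\bigr)\gg0$, so $\Psi$ has no spectrum on the imaginary axis. Let $\fL_+$ and $\fL_-$ be its Riesz subspaces for the right and the left half-plane. For $x\ne0$ the function $t\mapsto[e^{t\Psi}x,e^{t\Psi}x]$ is strictly increasing. It tends to zero as $t\to-\infty$ if $x\in\fL_+$, and as $t\to+\infty$ if $x\in\fL_-$. Thus $\pm[x,x]>0$ on $\fL_\pm\setminus\{0\}$. As $\fL_+\dotplus\fL_-=\fH$, the subspace $\fL_+$ is maximal non-negative. It is therefore the graph of a contraction defined on all of $\fH_0$.
\end{proof}

\section{The stability radius and a scalar multiplier}\label{SRad}

For $H\in\cR$ and $z\in\bbC_+$ put
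\[
M^H(z)=\bigl(I+M(z)JH\bigr)^{-1}M(z)J .
\]
We have $I+MJ(H+X)=(I+MJH)(I+M^HX)$. So, by Lemma \ref{LBS},
\begin{equation}\label{HX}
H+X\in\cR\iff I+M^H(z)X\text{ is invertible for all }z\in\bbC_+.
\end{equation}
Moreover, $(I+MJH)(\Im M^H)(I+MJH)^*=J\Im M$. Hence the quadratic form of $\Im M^H(z)$ takes both signs.

The following lemma is an operator version of the known description of $\mu$-values for Hermitian perturbations of matrices \cite{Kar} (see also \cite{ABKMM}).

\begin{lemma}\label{Lrad}
Let $H\in\cR$ and $r>0$. Then $r(H)\ge r$ if and only if
\begin{equation}\label{neutral}
\|u\|\ge r\|M^H(z)u\|\quad\text{whenever }z\in\bbC_+\text{ and }\Im(M^H(z)u,u)=0 .
\end{equation}
If \eqref{neutral} fails, then $L_{H+X}$ has a non-real eigenvalue for some $X=X^*$ of rank at most two with $\|X\|<r$.
\end{lemma}

\begin{proof}
Write $y=M^H(z)u$. Suppose that $(y,u)$ is real and $\|u\|<r\|y\|$. The unit vectors $y/\|y\|$ and $-u/\|u\|$ have a real inner product, so they are interchanged by a self-adjoint involution of their span. Multiply this involution by $\|u\|/\|y\|$ and extend it by zero. We get $X=X^*$ with $\|X\|<r$ and $Xy=-u$. Then $(I+M^H(z)X)y=0$, and hence $(I+M(z)J(H+X))y=0$. The vector $x=-R(z)G^*J(H+X)y$ satisfies $Gx=y\ne0$ and $L_{H+X}x=zx$.

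Conversely, assume \eqref{neutral} and fix $z$. The values of the quadratic form
\begin{equation}\label{nu}
n(u)=(u+ry,u-ry)=\|u\|^2-r^2\|y\|^2+2ir\Im(y,u)
\end{equation}
fill a convex cone in $\bbC$, by the Toeplitz--Hausdorff theorem. This cone misses $(-\infty,0)$ and meets both the upper and the lower open half-plane. Separating it from $(-\infty,0)$ by a line, we find $t\in\bbR$ such that $\Re n(u)+t\Im n(u)\ge0$ for all $u$.

Let $X=X^*$ and $\|X\|\le qr$ with $q<1$. Put $f=u+Xy$. Then $\Im(y,u)=\Im(y,f)$, and so
\[
r^2\|y\|^2\le\bigl(\|f\|+qr\|y\|\bigr)^2+2r|t|\,\|y\|\,\|f\| .
\]
Hence $\|y\|$ and $\|u\|$ are bounded by a multiple of $\|f\|$, with a constant depending only on $q$, $r$, and $t$. The operators $I+\tau XM^H(z)$, $0\le\tau\le1$, are thus uniformly bounded from below. By the method of continuity they are all invertible, and \eqref{HX} gives $H+X\in\cR$.
\end{proof}

The separating line in this proof can be chosen to depend harmonically on $z$. For scalar rational functions, multipliers of this kind go back to Brockett and Willems \cite{BW}. The function $\varphi$ below plays a role similar to that of a definitizing polynomial \cite{Lan}.

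\begin{lemma}\label{Lmult}
Let $0<r<r(H)$. Then $I\pm rM^H(z)$ are invertible, and there is a holomorphic function $\varphi:\bbC_+\to\bbC_+$ such that
\begin{equation}\label{mult}
\Im\Bigl(\varphi(z)\bigl(I-rM^H(z)\bigr)\bigl(I+rM^H(z)\bigr)^{-1}\Bigr)\ge0,\qquad z\in\bbC_+ .
\end{equation}
\end{lemma}

\begin{proof}
Invertibility follows from \eqref{HX} with $X=\pm rI$. Put $N=(I+rM^H)(I-rM^H)^{-1}$. Then $(N(z)e,e)=n(u)$ with $u=(I-rM^H(z))^{-1}e$. Condition \eqref{neutral} holds with a constant larger than $r$. Hence $(N(z)e,e)\notin(-\infty,0]$ for $e\ne0$, and
\[
\theta_e(z)=\arg(N(z)e,e)\in(-\pi,\pi)
\]
is a bounded harmonic function on $\bbC_+$. The numerical range of $N(z)$ is convex and misses $(-\infty,0]$. Therefore $\theta_e\le\theta_{e'}+\pi$ for all $e,e'\ne0$.

Choose a dense sequence $(e_k)$ in the unit sphere of $\fE$, and let $\alpha$ be the Poisson integral of $\sup_k\theta_{e_k}(\lambda+i0)$. A bounded harmonic function is the Poisson integral of its boundary values. Consequently,
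\[
\theta_e\le\alpha\le\theta_e+\pi\quad\text{on }\bbC_+
\]
for every $e=e_k$, and by continuity for every $e\ne0$. For fixed $z$ the numbers $\theta_e(z)$ take both signs, so $0<\alpha<\pi$.

Let $\varphi=e^{\beta+i\alpha}$, where $\beta$ is real and $\beta+i\alpha$ is holomorphic. The number $(\varphi N^{-1}Ne,Ne)=\varphi\,\overline{(Ne,e)}$ has argument $\alpha-\theta_e\in[0,\pi]$. As $N$ is invertible, this proves \eqref{mult}.
\end{proof}

\section{Bounds for a model operator on the unit circle}\label{SModel}

Let $\cA$ be the algebra of $\cB(\fE)$-valued functions holomorphic in a neighbourhood of $\overline\bbD$. The variable on $\bbT$ is $\omega$, and integrals over $\bbT$ refer to normalized arc length. Let $\langle\cdot,\cdot\rangle$ be the inner product of $L_2(\bbT,\fE)$. Denote by $\Pi_+$ the orthogonal projection onto the Hardy space, which includes the constants, and let $\Pi_-=I-\Pi_+$.

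For a function $b$ on $\bbT$ we write $b^*(\omega)=b(\omega)^*$. If $a,b^*\in\cA$, we consider the paired operator
\[
S(a,b)=a\Pi_++b\Pi_- .
\]
Multiplication by $a$ preserves $\Ran\Pi_+$, and multiplication by $b$ preserves $\Ran\Pi_-$. Hence
\begin{equation}\label{prod}
S(a,b)S(a',b')=S(aa',bb').
\end{equation}
In particular, $S(a,b)$ is invertible if $a$ and $b^*$ are invertible in $\cA$.

\begin{lemma}\label{Lpair}
Let $a,b^*\in\cA$, and let $a-b$ be invertible on $\bbT$. Then
\[
\bigl\langle(a-b)^{-1}S(a,b)y,\,S(b^*,a^*)y'\bigr\rangle=\bigl\langle b(a-b)^{-1}a\,y,\,y'\bigr\rangle,\qquad y,y'\in L_2(\bbT,\fE).
\]
In particular, the left-hand side is unchanged when $y$ and $y'$ are both multiplied by $\bar\omega$.
\end{lemma}

\begin{proof}
Put $c=(a-b)^{-1}$ and $E=bca$. Then $acb=E$, $aca=E+a$, and $bcb=E-b$. Therefore
\[
(\Pi_+b+\Pi_-a)\,c\,(a\Pi_++b\Pi_-)=E+\Pi_-a\Pi_+-\Pi_+b\Pi_-=E. \qedhere
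\]
\end{proof}

We now describe the model, which is in the spirit of the functional models of \cite{SzNF}. Let $m\in\cA$ commute with $J$, and let $\Im m\gg0$ on $\overline\bbD$. Then $m$ is invertible in $\cA$. Let $\wh\fH$ be $L_2(\bbT,\fE)$ with the equivalent inner product $\langle(\Im m)^{-1}g,g'\rangle$. Acting pointwise, $J$ is a self-adjoint involution on $\wh\fH$, and
\[
[g,g']=\langle J(\Im m)^{-1}g,g'\rangle .
\]
Define a unitary operator $\wh U$ on $\wh\fH$ and an operator $\wh\Gamma\in\cB(\wh\fH,\fE)$ by
\begin{equation}\label{UG}
\wh Ug=\bar\omega g,\qquad\wh\Gamma g=\int_\bbT g,\qquad\text{so that}\quad\wh\Gamma^*e=(\Im m)e .
\end{equation}

\begin{theorem}\label{Tmodel}
Let $H=H^*\in\cB(\fE)$, $r>0$, $s>1$, and $q:=(s-1)v(H)/r<1$. Put $p=Jm^{-1}+H$, and suppose that $p$ and $p+r$ are invertible in $\cA$. Suppose further that there is a scalar function $\phi\in\cA$ with $\Im\phi>0$ on $\overline\bbD$ such that $F=\phi\,(p-r)(p+r)^{-1}$ satisfies
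\begin{equation}\label{Fpos}
\Im F+\frac{1-q}{1+q}\,\Im\phi\gg0\quad\text{on }\bbT .
\end{equation}
Then the operator
\begin{equation}\label{That}
\wh T=\wh U\bigl(I+\wh\Gamma^*\wh\tau\,\wh\Gamma\bigr),\qquad\wh\tau=-2iJH\bigl(I+m(0)JH\bigr)^{-1},
\end{equation}
satisfies $\wh T^*\wh Q\wh T=\wh Q$ for some operator $\wh Q$ on $\wh\fH$ with $\frac{s-1}{s+1}I\le\wh Q\le\frac{s+1}{s-1}I$.
\end{theorem}

\begin{proof}
We conjugate $\wh T$ by $D=\diag(I,sI)$ and show that the result commutes with an operator $\Psi$ to which Lemma \ref{Lacc} applies.

\emph{Step 1: diagonalization of $\wh T$.} The operator $W=S(mJ,m^*J)$ is invertible. For $X\in\cB(\fE)$ put
\[
S_X=W\,S(p+X,\,p^*+X)=S\bigl(I+mJ(H+X),\,I+m^*J(H+X)\bigr).
\]
Since $p$ is invertible in $\cA$, the operator $S_0$ is invertible. Let $g=S_0y$ and $y_0=\int_\bbT y$. Then $\wh\Gamma g=(I+m(0)JH)y_0$. From $\Pi_\pm(\bar\omega y)=\bar\omega\,\Pi_\pm y\mp\bar\omega y_0$ we obtain
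\[
S_0(\bar\omega y)=\bar\omega\bigl(g-(m-m^*)JHy_0\bigr)=\wh Tg .
\]
Thus $\wh T=S_0\wh US_0^{-1}$.

Let $\Delta=DHD^{-1}-H$. This operator is off-diagonal, and its entries are those of $H$ multiplied by $s^{-1}-1$ and by $s-1$. So $\|\Delta\|=(s-1)v(H)=qr$. Since $D$ commutes with $m$ and $J$, we have $S_\Delta=DS_0D^{-1}$ and $S_{\Delta^*}=D^{-1}S_0D$. Both operators are therefore invertible, and we may define
\[
T_\Delta=S_\Delta\wh US_\Delta^{-1}=D\wh TD^{-1},\qquad T_{\Delta^*}=S_{\Delta^*}\wh US_{\Delta^*}^{-1}.
\]

\emph{Step 2: the indefinite form.} We apply Lemma \ref{Lpair} with $a=mJ$ and $b=m^*J$. Here $a-b=2iJ\Im m$ and $b(a-b)^{-1}a=(b^{-1}-a^{-1})^{-1}$. This gives
\[
[Wh,Wh']=-2i\bigl\langle(p-p^*)^{-1}h,h'\bigr\rangle .
\]
A second application, with $a=p+X$ and $b=p^*+X$, shows that $[S_Xy,S_{X^*}y']$ is unchanged when $y$ and $y'$ are multiplied by $\bar\omega$. For $X=0$ this says that $\wh T$ is $J$-unitary. For $X=\Delta$ it says that
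\begin{equation}\label{inv1}
[T_\Delta g,T_{\Delta^*}g']=[g,g'],\qquad g,g'\in\wh\fH .
\end{equation}

\emph{Step 3: a coercive form with the same invariance.} The function
\[
\Lambda=\phi-F=2r\phi\,(p+r)^{-1}
\]
is invertible in $\cA$, and $\Lambda p=p\Lambda=r(\phi+F)$. Put
\[
Y=(r+\Delta)(r-\Delta)^{-1},\qquad a=F+\phi Y,\qquad b=F^*+\bar\phi\,Y .
\]
Then $\Lambda(p+\Delta)=\phi(r+\Delta)+F(r-\Delta)=a(r-\Delta)$. In the same way, $\Lambda^*(p^*+\Delta)=b(r-\Delta)$. Replacing $\Delta$ by $\Delta^*$ replaces $Y$ by $Y^*$, and hence the pair $(a,b)$ by $(b^*,a^*)$. By \eqref{prod}, the invertible operator $\Phi=S(\Lambda,\Lambda^*)W^{-1}$ therefore satisfies
\begin{equation}\label{Phi}
\Phi S_\Delta=S(a,b)(r-\Delta),\qquad\Phi S_{\Delta^*}=S(b^*,a^*)(r-\Delta^*).
\end{equation}

Let $\Omega=(a-b)/2i=\Im F+Y\Im\phi$. Since
\[
\Re Y=(r-\Delta^*)^{-1}(r^2-\Delta^*\Delta)(r-\Delta)^{-1}\ge\frac{1-q}{1+q}\,I,
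\]
hypothesis \eqref{Fpos} gives $\Re\Omega\gg0$ on $\bbT$. Hence $\Omega$ is invertible and $\Re(\Omega^{-1})\gg0$. The sesquilinear form
\[
\fq(g,g')=\langle\Omega^{-1}\Phi g,\Phi g'\rangle
\]
is thus bounded on $\wh\fH$, and $\Re\fq(g,g)\ge c\|g\|^2$ with some $c>0$. By \eqref{Phi} and Lemma \ref{Lpair}, the value $\fq(S_\Delta y,S_{\Delta^*}y')$ is unchanged when $y$ and $y'$ are multiplied by $\bar\omega$. In other words,
\begin{equation}\label{inv2}
\fq(T_\Delta g,T_{\Delta^*}g')=\fq(g,g'),\qquad g,g'\in\wh\fH .
\end{equation}

\emph{Step 4: the invariant subspace.} Define $\Psi\in\cB(\wh\fH)$ by $[\Psi g,g']=\fq(g,g')$. Then $\Re(J\Psi)\gg0$. By \eqref{inv2} and \eqref{inv1},
\[
[\Psi T_\Delta g,T_{\Delta^*}g']=[\Psi g,g']=[T_\Delta\Psi g,T_{\Delta^*}g'] .
\]
As $T_{\Delta^*}$ is onto, $\Psi$ commutes with $T_\Delta$, and hence with $T_\Delta^{-1}$. Lemma \ref{Lacc} yields a contraction $K$ with $T_\Delta\cG(K)=\cG(K)$. So the $J$-unitary operator $\wh T=D^{-1}T_\Delta D$ maps $D^{-1}\cG(K)=\cG(s^{-1}K)$ onto itself. It remains to apply Lemma \ref{LQ} with $\kappa=(s+1)/(s-1)$.
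\end{proof}

\section{Proof of Theorem \ref{Tmain}}\label{SProof}

The bounds on $\wh Q$ in Theorem \ref{Tmodel} depend on $s$ alone. They therefore survive when the Cayley transform of $L_H$ is approximated by model operators.

\begin{proof}[Proof of Theorem \ref{Tmain}]
Put
\[
T=I+2i(L_H-i)^{-1},\qquad U=I+2iR(i),\qquad\Gamma=GR(i)\in\cB(\fH,\fE).
\]
The operator $U$ is unitary, and $T$ is $J$-unitary. Since $U\Gamma^*=R(i)G^*$, formula \eqref{res} gives
\begin{equation}\label{T}
T=U(I+\Gamma^*\tau\Gamma),\qquad\tau=-2iJH\bigl(I+M(i)JH\bigr)^{-1}.
\end{equation}
Let $z(\omega)=i(1+\omega)/(1-\omega)$ for $\omega\in\bbD$. Then $R(z(\omega))=(1-\omega)R(i)(I-\omega U)^{-1}$, and the resolvent identity yields
\begin{equation}\label{Taylor}
M(z(\omega))=M(i)+2i\sum_{n\ge1}\omega^n\,\Gamma U^n\Gamma^*,\qquad\Im M(i)=\Gamma\Gamma^* .
\end{equation}

\emph{Step 1: the models.} Fix $s>1$ and $r'$ with $(s-1)v<r'<r(H)$, and let $\kappa=(s+1)/(s-1)$. Let $\varphi$ be the function of Lemma \ref{Lmult} for $r'$. For $0<\rho<1$ and $\delta>0$ set
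\[
m(\omega)=M(z(\rho\omega))+i\delta,\qquad\phi(\omega)=\varphi(z(\rho\omega)).
\]
Both functions belong to $\cA$, their imaginary parts are uniformly positive on $\overline\bbD$, and $m$ commutes with $J$.

Keep $\rho$ fixed and let $\delta\to0$. For small $\delta$ the function $I+mJH$ is invertible in $\cA$. Hence so is $p=Jm^{-1}(I+mJH)$, and
\[
p^{-1}=(I+mJH)^{-1}mJ\longrightarrow M^H(z(\rho\,\cdot))\quad\text{uniformly on }\overline\bbD .
\]
It follows that $p+r'=p(I+r'p^{-1})$ is invertible in $\cA$ for small $\delta$. By \eqref{mult}, the function $F=\phi(I-r'p^{-1})(I+r'p^{-1})^{-1}$ converges uniformly to a function with non-negative imaginary part. Thus all hypotheses of Theorem \ref{Tmodel} hold, with $r'$ in place of $r$, once $\delta$ is small enough.

Choose $\rho_k\to1$ and such values $\delta_k\to0$. Denote the corresponding model objects by $U_k$, $\Gamma_k$, $\tau_k$, $T_k$, and $Q_k$. Then $\tau_k\to\tau$ in norm, $T_k^*Q_kT_k=Q_k$, and $\kappa^{-1}I\le Q_k\le\kappa I$. By \eqref{UG}, the operator $\Gamma_kU_k^n\Gamma_k^*$ is the $n$-th Fourier coefficient of $\Im m$. By \eqref{Taylor}, this coefficient equals $\rho_k^{|n|}\Gamma U^n\Gamma^*$ for $n\ne0$, and $\Gamma\Gamma^*+\delta_k$ for $n=0$. Hence
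\begin{equation}\label{mom}
\Gamma_kU_k^n\Gamma_k^*\longrightarrow\Gamma U^n\Gamma^*\quad\text{in norm},\qquad n\in\bbZ .
\end{equation}

\emph{Step 2: passage to the limit.} For a finitely supported sequence $\mathbf e=(e_n)_{n\in\bbZ}$ in $\fE$ put
\[
x(\mathbf e)=\sum_nU^n\Gamma^*e_n,\qquad x_k(\mathbf e)=\sum_nU_k^n\Gamma_k^*e_n .
\]
By \eqref{mom}, we have $(x_k(\mathbf e),x_k(\mathbf e'))\to(x(\mathbf e),x(\mathbf e'))$ and $\Gamma_kx_k(\mathbf e)\to\Gamma x(\mathbf e)$. Let $\fD\subset\fH$ be the closure of the set of all $x(\mathbf e)$. Taking limits along a fixed free ultrafilter, define
\[
\bigl(Qx(\mathbf e),x(\mathbf e')\bigr)=\lim_k\bigl(Q_kx_k(\mathbf e),x_k(\mathbf e')\bigr).
\]
This is consistent, because $x(\mathbf e)=0$ implies $\|x_k(\mathbf e)\|\to0$. It defines an operator $Q$ on $\fD$ with $\kappa^{-1}I\le Q\le\kappa I$.

Given $\mathbf e$, let $\mathbf e^+$ have the entries $e_1^+=e_0+\tau\Gamma x(\mathbf e)$ and $e_n^+=e_{n-1}$ for $n\ne1$. Then $Tx(\mathbf e)=x(\mathbf e^+)$ by \eqref{T}. By \eqref{That},
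\[
\|T_kx_k(\mathbf e)-x_k(\mathbf e^+)\|\le\|\Gamma_k\|\,\|\tau_k\Gamma_kx_k(\mathbf e)-\tau\Gamma x(\mathbf e)\|\longrightarrow0 .
\]
Therefore $T\fD\subset\fD$, and $(QTx,Tx')=(Qx,x')$ for $x,x'\in\fD$.

The subspace $\fD^\perp$ reduces $U$ and is annihilated by $\Gamma$, so $T=U$ there. We extend $Q$ by the identity on $\fD^\perp$ and obtain
\begin{equation}\label{Qfin}
T^*QT=Q,\qquad\kappa^{-1}I\le Q\le\kappa I\quad\text{on }\fH .
\end{equation}

\emph{Step 3: conclusion.} Let $s$ increase to $1+r(H)/v$, which may be infinite. A weak limit point of the operators $Q$ satisfies \eqref{Qfin} with $\kappa=1+2v/r(H)$.

By Lemma \ref{LQ}, there is a $K$ with $\|K\|\le v/(v+r(H))$ such that $\cG(K)$ and $\cG(K^*)$ are invariant under $T$. The corresponding projections commute with $(L_H-i)^{-1}$, so these subspaces reduce $L_H$. This proves \eqref{Btan}.

Finally, $Q^{1/2}TQ^{-1/2}$ is unitary and is the Cayley transform of $Q^{1/2}L_HQ^{-1/2}$. The latter operator is therefore self-adjoint, and $\|Q^{1/2}\|\,\|Q^{-1/2}\|\le\kappa$.
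\end{proof}

\begin{example}\label{Esharp}
The bounds \eqref{Btan} and \eqref{Bgroup} are attained with $A$ bounded and $V$ of rank two. Let $d\mu=\mu'(\lambda)\,d\lambda$ with $\mu'(\lambda)=\frac1{2\pi}\sqrt{4-\lambda^2}$ on $[-2,2]$. The function $m(z)=\int(\lambda-z)^{-1}d\mu$ is continuous up to $\bbR$ and satisfies $|m|\le1$ and $m(i0)=i$.

Let $A'$ be multiplication by $\lambda$ on $L_2(\mu)$, and let $G'f=\int f\,d\mu$. Put $A=A'\oplus A'$ and $G=G'\oplus G'$, and let $J$ interchange the two summands. For $0<q<1$ define $H$ by $JH=iq\oplus(-iq)$. Then
\[
L_H=L'\oplus L'^*,\qquad L'=A'+iq\,G'^*G',\qquad v(H)=\|H\|=q .
\]
Since $\|M(z)\|\le1$, we have $r(0)\ge1$, and so $r(H)\ge1-q$. The right-hand sides of \eqref{Btan} and \eqref{Bgroup} are thus at most $q$ and $(1+q)/(1-q)$.

Let $x(t)=e^{-itL'}f$. Then $\frac d{dt}\|x\|^2=2q|G'x|^2$. Moreover, $G'(L'-z)^{-1}f=g(z)/(1+iqm(z))$, where $g(z)=\int(\lambda-z)^{-1}f\,d\mu$. Plancherel's theorem gives
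\[
\lim_{t\to\infty}\|x(t)\|^2=\|f\|^2+\frac q\pi\int_\bbR\frac{|g(\lambda+i0)|^2}{|1+iqm(\lambda+i0)|^2}\,d\lambda .
\]
Take $f=e^{i\ell\lambda}f_0$ with $\|f_0\|=1$ and let $\ell\to+\infty$. Then $g(\cdot+i0)-2\pi if\mu'\to0$ in $L_2(\bbR)$. Now let the support of $f_0$ shrink to the point $0$, where $\mu'=1/\pi$. We obtain
\[
\sup_t\|e^{itL_H}\|^2\ge1+\frac{4q}{(1-q)^2}=\Bigl(\frac{1+q}{1-q}\Bigr)^2 .
\]
Hence $r(H)=1-q$, and the supremum over $t$ in \eqref{Bgroup} equals the bound. For any choice of the reducing subspaces we have $\|e^{itL_H}\|\le(1+\|K\|)/(1-\|K\|)$ by Lemma \ref{LQ}. Therefore $\|K\|\ge q=v/(v+r)$.
\end{example}

\section{Strongly stable $J$-unitary groups}\label{SKrein}

For matrices, the following result is the strong stability theorem of Krein, Gelfand, and Lidskii (see \cite{YS}). For bounded operators it can be deduced from the local spectral theory of \cite{LMM}. For unbounded operators, local information does not control the behaviour at infinity, where the sign type of the spectrum may change infinitely often.

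\begin{theorem}\label{TKrein}
Let $L$ be a $J$-self-adjoint operator such that $iL$ generates a $C_0$-group. The following statements are equivalent.
\begin{enumerate}
\item[(i)] $\spec(L+X)\subset\bbR$ for all $J$-self-adjoint $X\in\cB(\fH)$ of sufficiently small norm.
\item[(ii)] $\sup_t\|e^{it(L+X)}\|<\infty$ for all $J$-self-adjoint $X\in\cB(\fH)$ of sufficiently small norm.
\item[(iii)] There is an $r>0$ such that $\|(L-z)x\|\ge r\|x\|$ for all $z\in\bbC$ and all $x\in\Dom(L)$ with $[x,x]=0$.
\end{enumerate}
If they hold, then $L$ is fundamentally reducible.
\end{theorem}

\begin{proof}
All statements depend only on the form $[\cdot,\cdot]$ and on the topology of $\fH$. We first choose an equivalent norm in which $L=A+V$ with a bounded $V$. This is a Krein space version of a decomposition due to Haase \cite{Haa}.

The operators $E(t)=e^{itL}$ are $J$-unitary. For large $\gamma$ the operator
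\[
Q=\int_\bbR e^{-2\gamma|t|}E(t)^*E(t)\,dt
\]
is bounded and uniformly positive, and $e^{-2\gamma|t|}Q\le E(t)^*QE(t)\le e^{2\gamma|t|}Q$. We have
\[
E(t)^*JQ^{-1}JE(t)=J\bigl(E(t)^*QE(t)\bigr)^{-1}J .
\]
So the same inequalities hold for $JQ^{-1}J$, and hence for $\wt Q=Q\#(JQ^{-1}J)$. Also $J\wt QJ=\wt Q^{-1}$.

We replace the inner product by $(\wt Q\cdot,\cdot)$ and $J$ by $J\wt Q$. This leaves $[\cdot,\cdot]$ unchanged, and now $\|E(t)\|\le e^{\gamma|t|}$. Hence $|\Im(Lx,x)|\le\gamma\|x\|^2$ on $\Dom(L)$. So $L=A+V$ with a bounded $V=-V^*$ and a symmetric $A$. The points $\pm iy$ lie in the resolvent set of $A$ for large $y$, so $A$ is self-adjoint. From $JLJ=L^*=A-V$ we get $JAJ=A$. Thus Theorem \ref{Tmain} applies with $G=I$. It shows that (i) implies (ii) and fundamental reducibility. Clearly (ii) implies (i).

Suppose that $\spec(L)\subset\bbR$. For $G=I$ and $H=JV$ we have $M^H(z)=(L-z)^{-1}J$. If $x=M^H(z)u$, then $\|u\|=\|(L-z)x\|$ and $\Im(x,u)=\Im z\,[x,x]$. So \eqref{neutral} is the inequality in (iii) for $z\in\bbC_+$. Lemma \ref{Lrad}, applied to $L$ and to $-L$, and continuity in $z$ show that (i) and (iii) are equivalent in this case.

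It remains to check that (iii) implies $\spec(L)\subset\bbR$. Since $L^*=JLJ$, it suffices to show that $L-z$ is bounded from below for every non-real $z$. Suppose that $\|x_n\|=1$ and $(L-z)x_n\to0$. Then $[x_n,x_n]\to0$. Fix $w_\pm\in\Dom(L)$ with $[w_\pm,w_\pm]=\pm1$. For each $n$ choose the sign opposite to that of $[x_n,x_n]$, and choose $c_n\in\bbC$ with $|c_n|^2=|[x_n,x_n]|$ and $\Re[x_n,c_nw_\pm]=0$. The vectors $x_n+c_nw_\pm$ are neutral, and for large $n$ they violate (iii).
\end{proof}

\begin{example}
The group hypothesis cannot be omitted. Let $L=\bigoplus_{n\ge1}L_n$, where $L_n$ acts on $\bbC^2$ with $J=\diag(1,-1)$ and
\[
JL_n=\begin{pmatrix}n+1&n\\n&n+1\end{pmatrix}\ge I .
\]
If $X$ is $J$-self-adjoint and $\|X\|<1$, then $J(L+X)\gg0$, so the spectrum of $L+X$ is real. However, $L_n/\sqrt{2n+1}$ is an involution of norm $\sqrt{2n+1}$. Hence $\sup_t\|e^{itL_n}\|\to\infty$, and $L$ is not similar to a self-adjoint operator. The example also shows why the weight in Theorem \ref{Tmain} has to dominate $V$.
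\end{example}

\section{A priori bounds on the reducing subspaces}\label{SApr}

If $\|H\|<r\le r(0)$, then $v(H)\le\|H\|$ and $r(H)\ge r-\|H\|$. So Theorem \ref{Tmain} shows that $L_H$ is fundamentally reducible with
\begin{equation}\label{apriori}
\|\tan\Theta_j\|\le\|H\|/r .
\end{equation}
What is left is to determine $r(0)$.

\begin{proof}[Proof of Theorem \ref{Tssf}]
We have just seen that (i) implies (ii), and the converse is clear.

The operators $A^\pm=L_{\pm rJ}$ are $J$-self-adjoint and commute with $J$, so they are self-adjoint. By Lemma \ref{LBS}, the operators $I\pm rM(z)$ are invertible for $z\in\bbC_+$, and $G(A^--z)^{-1}G^*=M(z)(I-rM(z))^{-1}$. For a unit vector $e$ and $u=(I-rM(z))^{-1}e$, the number whose argument appears in \eqref{xi} therefore equals
\begin{equation}\label{nuu}
\nu(u)=\bigl((I+rM)(I-rM)^{-1}e,e\bigr)=\|u\|^2-r^2\|Mu\|^2+2ir\Im(Mu,u),
\end{equation}
where $M=M(z)$. It lies in $\bbC_+$ if $G^*e\ne0$, and it equals $1$ otherwise. In particular, $\xi_e$ is bounded and harmonic on $\bbC_+$.

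For $H=0$ we have $M^H=MJ$, and the form \eqref{nu} becomes
\[
n(u_0\oplus u_1)=\nu(u_0)+\overline{\nu(u_1)},\qquad u_j\in\fE_j .
\]
By Lemma \ref{Lrad}, statement (i) means that this sum is never a negative number. The vectors $u_0$ and $u_1$ can be scaled independently. So this is the case if and only if $\arg\nu(u_0)+\arg\nu(u_1)\le\pi$ for all non-zero $u_j\in\fE_j$, that is,
\begin{equation}\label{inside}
\xi_{e_0}(z)+\xi_{e_1}(z)\le1\quad\text{for all }z\in\bbC_+\text{ and all unit vectors }e_j\in\fE_j .
\end{equation}
By the Poisson formula, \eqref{inside} is equivalent to (iii).
\end{proof}

\begin{remark}
Let $G^*G$ be of trace class. The spectral shift function is monotone in the perturbation and additive over direct sums \cite[Chapter 8]{Yaf}. Hence (iii) holds if the spectral shift function of the pair $A^+$, $A^-$ is at most $1$ almost everywhere. If $\dim\fE_0=\dim\fE_1=1$, this condition is also necessary.
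\end{remark}

The following test allows different mechanisms to act at different energies.

\begin{corollary}\label{Clocal}
Let $\pm J$ be admissible. Suppose that, for a.e.\ $\lambda\in\bbR$, the norm limit $M(\lambda)=M(\lambda+i0)$ exists and has one of the following properties:
\begin{enumerate}
\item[(a)] for $j=0$ or for $j=1$, the operator $M_j(\lambda)$ is self-adjoint and $\|M_j(\lambda)\|<1$;
\item[(b)] $I-M(\lambda)^*M(\lambda)+2tJ\Im M(\lambda)\gg0$ for some $t\in\bbR$.
\end{enumerate}
No uniformity in $\lambda$ is required. Then $r(0)\ge1$.
\end{corollary}

\begin{proof}
We verify (iii) with $r=1$. In case (a), the operator $(I+M_j)(I-M_j)^{-1}$ at $\lambda+i\varepsilon$ has a uniformly positive limit. So $\xi_{e_j}(\lambda)=0$ by \eqref{nuu}.

In case (b), the inequality persists at $\lambda+i\varepsilon$ for small $\varepsilon$. There it gives $\Re\nu(u_0)+t\Im\nu(u_0)>0$ and $\Re\nu(u_1)-t\Im\nu(u_1)>0$ for non-zero $u_j\in\fE_j$. Hence $\arg\nu(u_0)<\frac\pi2+\arctan t$ and $\arg\nu(u_1)<\frac\pi2-\arctan t$.
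\end{proof}

\begin{remark}
Kato's condition $\sup_z\|M(z)\|\le1$ gives $r(0)\ge1$ directly by Lemma \ref{LBS}. For $\|H\|\le q<1$ we obtain a similarity with condition number at most $(1+q)/(1-q)$, which is optimal by Example \ref{Esharp}. In this special case Kato \cite{Kato} proves in addition that $L_H$ is similar to $A$ itself.
\end{remark}

At the other extreme are separated spectra. Here the perturbation may be unbounded, and the gaps may be arranged in any way.

\begin{corollary}\label{Cgap}
Let $w\ge0$ be a Borel function such that $G=w(A)^{1/2}$ satisfies Assumption \ref{Hyp}, and suppose that
\[
|\lambda-\mu|\ge w(\lambda)+w(\mu)\quad\text{for all }\lambda\in\sigma_0,\ \mu\in\sigma_1 .
\]
If $\|H\|<1$, then $L_H$ is fundamentally reducible with $\|\tan\Theta_j\|\le\|H\|$.
\end{corollary}

\begin{proof}
We check \eqref{neutral} for $H=0$ and $r=1$. Let $u=u_0\oplus u_1$, let $\varrho_j$ be the spectral measure of $A_j$ for the vector $u_j$, and put $d\pi_j=w(\lambda)|\lambda-z|^{-2}d\varrho_j$. The condition $\Im(M(z)Ju,u)=0$ says that $\pi_0$ and $\pi_1$ have the same mass. If this mass is zero, then $M(z)Ju=0$. Otherwise we normalize it to one, and the Cauchy--Schwarz inequality gives
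\begin{align*}
\|u\|^2&\ge\iint\Bigl(\frac{|\lambda-z|^2}{w(\lambda)}+\frac{|\mu-z|^2}{w(\mu)}\Bigr)d\pi_0(\lambda)\,d\pi_1(\mu)
\ge\iint\frac{|\lambda-\mu|^2}{w(\lambda)+w(\mu)}\,d\pi_0(\lambda)\,d\pi_1(\mu)\\
&\ge\int w\,d\pi_0+\int w\,d\pi_1=\|M(z)Ju\|^2 .
\end{align*}
So $r(0)\ge1$, and \eqref{apriori} applies.
\end{proof}

\begin{remark}
The constant weight $w=d/2$ shows that $\|V\|<d/2$ alone suffices for fundamental reducibility in Theorem \ref{TAMT}; this was asked in the introduction of \cite{AMS}. The resulting bound $2\|V\|/d$ is not optimal for this particular weight. For small $\|V\|/d$ the bound of Theorem \ref{TAMT} is better.
\end{remark}

\section{Schr\"odinger operator on the line under a $\PT$-symmetric perturbation}\label{SSchr}

We apply Corollary \ref{Clocal}. The even and the odd channel are governed by the Weyl functions $-1/m$ and $m$, and these cannot be large at the same energy.

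\begin{proof}[Proof of Theorem \ref{TSchr}]
We may assume that $V\ne0$. Let $\fE=\fH=L_2(\bbR)$. The operator $A+V$ has the form \eqref{LH} with $G=|V|^{1/2}$ and the self-adjoint contraction $H=J\sgn V$. Here $\sgn V=V/|V|$ where $V\ne0$, and $\sgn V=0$ elsewhere. By \eqref{apriori}, it suffices to show that $r(0)\ge1/\eta$. Equivalently, we fix $q>\eta$, put $w=|V|/q$, and prove that $r(0)\ge1$ for $G=w^{1/2}$.

This property is equivalent to \eqref{inside} with $r=1$. Let $w_n$ be the restriction of $w$ to $[-n,n]$, extended by zero. Then $A-w_n\to A-w$ in the strong resolvent sense, and $w_n^{1/2}\to w^{1/2}$ strongly. So the functions \eqref{xi} converge pointwise on $\bbC_+$. We may therefore assume that $w$ has compact support.

Identify the even and the odd subspace with $L_2(0,\infty)$. Then $A_0$ and $A_1$ become the Neumann and the Dirichlet realization. Let $c_z+m(z)s_z$ be the solution that is square integrable at $+\infty$. With $x_<=\min(x,y)$ and $x_>=\max(x,y)$, the resolvents of $A_0$ and $A_1$ have the kernels
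\[
-c_z(x_<)s_z(x_>)-\frac{c_z(x)c_z(y)}{m(z)}\qquad\text{and}\qquad s_z(x_<)c_z(x_>)+m(z)s_z(x)s_z(y).
\]
For a.e.\ $\lambda$ the limit $m=m(\lambda+i0)$ exists, is finite and non-zero, and has $\Im m\ge0$. At such a point $M_j(\lambda+i\varepsilon)$ converges in norm to
\[
M_j(\lambda)=B_j+\tau_jP_j,\qquad\tau_0=-\|f_0\|^2/m,\quad\tau_1=m\|f_1\|^2 .
\]
Here $f_0=w^{1/2}c_\lambda$ and $f_1=w^{1/2}s_\lambda$ are considered on $(0,\infty)$, and $P_j$ is the orthogonal projection onto $\bbC f_j$. The self-adjoint operator $B_j=B_j(\lambda)$ has as its kernel the first term of the respective resolvent kernel, multiplied by $w(x)^{1/2}w(y)^{1/2}$.

Let $k_j$ be the Hilbert--Schmidt norm of $B_j$, and let $h=\|f_0\|\,\|f_1\|$. Adding the squares of the two kernels, we find
\[
k_0^2+k_1^2=2h^2,\qquad|\tau_0\tau_1|=h^2 .
\]

\emph{Case 1: $\lambda\ge\lambda_0:=\inf\spec(A)$.} Here $h\le\eta/(2q)<1/2$. So $a_j=1-k_j$ is positive, and
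\[
a_0a_1=\tfrac12(1-k_0-k_1)^2+\tfrac12-h^2>h^2 .
\]
Thus the numbers $\chi_j=a_j/|\tau_j|$ satisfy $\chi_0\chi_1>1$.

If $m$ is real, choose $j$ with $\chi_j>1$. Then $M_j(\lambda)$ is self-adjoint with norm at most $k_j+|\tau_j|<1$, so (a) holds.

Let $\Im m>0$. By the Cauchy--Schwarz inequality,
\[
\|M_j(\lambda)u\|^2\le\bigl(k_j\|u\|+|\tau_j|\,\|P_ju\|\bigr)^2\le k_j\|u\|^2+\frac{|\tau_j|^2}{a_j}\|P_ju\|^2 .
\]
Since $\Im M_j(\lambda)=(\Im\tau_j)P_j$ and $\Im\tau_j/|\tau_j|=\Im m/|m|$, this can be written as
\[
I-M_j(\lambda)^*M_j(\lambda)\ge a_j(I-P_j)+\beta_j\Im M_j(\lambda),\qquad\beta_j=\frac{|m|}{\Im m}\Bigl(\chi_j-\frac1{\chi_j}\Bigr).
\]
The inequality $\chi_0\chi_1>1$ gives $\beta_0+\beta_1>0$. So (b) holds for any $t$ with $-\beta_0<2t<\beta_1$.

\emph{Case 2: $\lambda<\lambda_0$.} On $(-\infty,\lambda_0)$ we have $m<0$. Indeed, integration by parts shows that $-m(\lambda)$ is the value of the positive form of $A_0-\lambda$ at $c_\lambda+m(\lambda)s_\lambda$. For $\lambda<\lambda'<\lambda_0$ it follows that
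\[
0\le M_1(\lambda)\le M_1(\lambda')\le B_1(\lambda').
\]
Letting $\lambda'\uparrow\lambda_0$, we obtain $\|M_1(\lambda)\|\le\|B_1(\lambda_0)\|<1$. So (a) holds.

Corollary \ref{Clocal} now gives $r(0)\ge1$.
\end{proof}

\begin{remark}
As $\lambda\to+\infty$, we have $c_\lambda=O(1)$ and $s_\lambda=O(\lambda^{-1/2})$ uniformly on compact sets. So $\eta<\infty$ if $V$ is supported in an interval $[-a,a]$. The resulting range of coupling constants depends on $V_0$ only through its restriction to $[-a,a]$ and a lower bound for $A$. For $V_0=0$ and $\lambda\ge0$ we have $|c_\lambda|\le1$ and $|s_\lambda(x)|\le|x|$, which gives the condition stated in the introduction.
\end{remark}

\begin{remark}\label{Reta}
A double well shows that the constant $1$ in \eqref{eta} is optimal. Consider first the point interactions
\[
V_0=-2(\delta_a+\delta_{-a}),\qquad V=i\gamma(\delta_a-\delta_{-a}),\qquad\gamma=2te^{-2a},\quad t>1 .
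\]
The eigenvalues $-k^2$, $\Re k>0$, of $A+V$ are determined by
\[
4(k-1)^2+\gamma^2=(4+\gamma^2)e^{-4ka}.
\]
Substitute $k=1+\zeta e^{-2a}$ and divide by $4e^{-4a}$. As $a\to\infty$, the equation tends to $\zeta^2+t^2=1$, locally uniformly in $\zeta$. By Hurwitz's theorem there are non-real eigenvalues for large $a$.

On the other hand, $\inf\spec(A)=-k_0^2$ with $k_0=1+e^{-2k_0a}$, and $\eta=\gamma\sinh(2k_0a)/k_0\to t$. For fixed $a$, replace $\delta_{\pm a}$ by narrow rectangles of area one. As their width tends to zero, the operators converge in the norm resolvent sense and the numbers $\eta$ converge. Hence there are bounded potentials with non-real spectrum and with $\eta$ arbitrarily close to $1$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ABKMM} R. Alam, S. Bora, M. Karow, V. Mehrmann, and J. Moro, \emph{Perturbation theory for Hamiltonian matrices and the distance to bounded-realness}, SIAM J. Matrix Anal. Appl. \textbf{32} (2011), 484--514.

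\bibitem{AMS} S. Albeverio, A. K. Motovilov, and A. A. Shkalikov, \emph{Bounds on variation of spectral subspaces under $J$-self-adjoint perturbations}, Integral Equations Operator Theory \textbf{64} (2009), 455--486.

\bibitem{AMT} S. Albeverio, A. K. Motovilov, and C. Tretter, \emph{Bounds on the spectrum and reducing subspaces of a $J$-self-adjoint operator}, Indiana Univ. Math. J. \textbf{59} (2010), 1737--1776; arXiv:0909.1211.

\bibitem{AI} T. Ya. Azizov and I. S. Iokhvidov, \emph{Linear Operators in Spaces with an Indefinite Metric}, Wiley, Chichester, 1989.

\bibitem{BPT} J. Behrndt, F. M. Philipp, and C. Trunk, \emph{On non-negative operators in Krein spaces and their perturbations}, arXiv:2603.28403.

\bibitem{BW} R. W. Brockett and J. L. Willems, \emph{Frequency domain stability criteria. I}, IEEE Trans. Automat. Control \textbf{10} (1965), 255--261.

\bibitem{CGS} E. Caliceti, S. Graffi, and J. Sj\"ostrand, \emph{Spectra of $PT$-symmetric operators and perturbation theory}, J. Phys. A \textbf{38} (2005), 185--193.

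\bibitem{CD} B. \'Curgus and V. Derkach, \emph{Partially fundamentally reducible operators in Kre\u{\i}n spaces}, arXiv:1407.7108.

\bibitem{DK} Ju. L. Daleckii and M. G. Krein, \emph{Stability of Solutions of Differential Equations in Banach Space}, Amer. Math. Soc., Providence, RI, 1974.

\bibitem{Haa} M. Haase, \emph{A decomposition theorem for generators of strongly continuous groups on Hilbert spaces}, J. Operator Theory \textbf{52} (2004), 21--37.

\bibitem{Kar} M. Karow, \emph{$\mu$-values and spectral value sets for linear perturbation classes defined by a scalar product}, SIAM J. Matrix Anal. Appl. \textbf{32} (2011), 845--865.

\bibitem{Kato} T. Kato, \emph{Wave operators and similarity for some non-selfadjoint operators}, Math. Ann. \textbf{162} (1966), 258--279.

\bibitem{KSTV} D. Krej\v ci\v r\'\i k, P. Siegl, M. Tater, and J. Viola, \emph{Pseudospectra in non-Hermitian quantum mechanics}, J. Math. Phys. \textbf{56} (2015), 103513.

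\bibitem{KA} F. Kubo and T. Ando, \emph{Means of positive linear operators}, Math. Ann. \textbf{246} (1980), 205--224.

\bibitem{Lan} H. Langer, \emph{Spectral functions of definitizable operators in Krein spaces}, Lecture Notes in Math. \textbf{948}, Springer, Berlin, 1982, 1--46.

\bibitem{LMM} H. Langer, A. Markus, and V. Matsaev, \emph{Locally definite operators in indefinite inner product spaces}, Math. Ann. \textbf{308} (1997), 405--424.

\bibitem{LT01} H. Langer and C. Tretter, \emph{Diagonalization of certain block operator matrices and applications to Dirac operators}, Oper. Theory Adv. Appl. \textbf{122} (2001), 331--358.

\bibitem{LT04} H. Langer and C. Tretter, \emph{A Krein space approach to $PT$-symmetry}, Czechoslovak J. Phys. \textbf{54} (2004), 1113--1120.

\bibitem{Mal} M. M. Malamud, \emph{A criterion for similarity of a closed operator to a self-adjoint one}, Ukrainian Math. J. \textbf{37} (1985), 41--48.

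\bibitem{McE} B. W. McEnnis, \emph{Fundamental reducibility of selfadjoint operators on Kre\u{\i}n space}, J. Operator Theory \textbf{8} (1982), 219--225.

\bibitem{Nab} S. N. Naboko, \emph{Conditions for similarity to unitary and self-adjoint operators}, Funct. Anal. Appl. \textbf{18} (1984), 13--22.

\bibitem{ST} A. A. Shkalikov and S. N. Tumanov, \emph{Eigenvalue dynamics of a $PT$-symmetric Sturm--Liouville operator. Criteria of the similarity to a self-adjoint or normal operator}, arXiv:1707.08210.

\bibitem{SzNF} B. Sz.-Nagy and C. Foias, \emph{Harmonic Analysis of Operators on Hilbert Space}, North-Holland, Amsterdam, 1970.

\bibitem{vC} J. A. van Casteren, \emph{Operators similar to unitary or selfadjoint ones}, Pacific J. Math. \textbf{104} (1983), 241--255.

\bibitem{Ves} K. Veseli\'c, \emph{On spectral properties of a class of $J$-selfadjoint operators. I, II}, Glasnik Mat. Ser. III \textbf{7} (1972), 229--248, 249--254.

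\bibitem{Yaf} D. R. Yafaev, \emph{Mathematical Scattering Theory: General Theory}, Amer. Math. Soc., Providence, RI, 1992.

\bibitem{YS} V. A. Yakubovich and V. M. Starzhinskii, \emph{Linear Differential Equations with Periodic Coefficients}, Wiley, New York, 1975.

\end{thebibliography}

\end{document}
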